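\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\integer}{\mathbb{Z}}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\newcommand{\BB}{{\cal B}}
\newcommand{\DD}{{\cal D}}
\newcommand{\FF}{{\cal F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\MM}{{\cal M}}
\newcommand{\OO}{{\cal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\QED}{\mbox{}\hfill$\Box$\medskip}

\begin{document}

\title{Global stability of bistable travelling waves without a gradient
structure or a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
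We show that the global stability of bistable fronts survives small
perturbations which destroy both the maximum principle and the Lyapunov
functions associated with moving frames. Unequal diffusion rates,
fourth-order terms and non-gradient reactions are allowed, and every
front-like solution converges exponentially to a travelling wave. An example
shows that the conclusion is false for gradient systems with a general
diffusion matrix.
\end{abstract}

\section{Introduction}\label{intro}

This paper deals with the convergence of front-like solutions of bistable
parabolic equations to travelling waves. The model result is the theorem of
Fife \& McLeod \cite{FM} for the scalar equation $u_t=u_{xx}-F'(u)$: a solution
which starts close to one stable equilibrium near $x=-\infty$, and close to the
other near $x=+\infty$, converges exponentially to a translate of the front.
The known extensions rest on one of two structures. The first is the maximum
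principle, which covers monotone systems \cite{RTV}, nonlocal equations
\cite{Chen} and multistable scalar equations \cite{Polacik}. The second is a
family of weighted energies, one for each moving frame \cite{FM,Muratov}.
Risler \cite{R08} proved that these energies alone yield convergence for
gradient systems, and Gallay \& Risler \cite{GR} gave along these lines a
variational proof of the scalar theorem. The method has since been applied to
damped wave equations \cite{GJ}, to terraces of fronts \cite{R16b} and to
pushed fronts \cite{OBR}; see also \cite{MN} for exponential convergence in
cylinders.

Both structures are easily lost. The weighted energies are no longer Lyapunov
functions if the components of a gradient system diffuse at different rates, a
restriction pointed out in \cite[Section~1]{R16a}. The same happens if a
fourth-order term or a non-gradient coupling is added. Our aim is to prove
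global stability in these situations. We consider the system
\begin{equation}\label{pert}
  u_t \,=\, -\gamma u_{xxxx} + Du_{xx} - \nabla V(u) + g(u)~,
\end{equation}
where $u(x,t)\in\real^n$, $x\in\real$, $\gamma\ge0$, $D$ is a real $n\times n$
matrix, and $g\in C^1(\real^n,\real^n)$. No symmetry or sign condition is
imposed on $D$ or $g$. The distance from \eqref{pert} to the reference system
\begin{equation}\label{grad}
  u_t \,=\, u_{xx}-\nabla V(u)
\end{equation}
is measured by $\mu=\gamma+|D-I|+\sup(|g|+|\nabla g|)$. On the potential
$V\in C^2(\real^n)$ we first make the assumptions of \cite{GR}, written for
$n$ components:
\begin{itemize}
\item[{\bf A1:}] $\liminf_{|u|\to\infty}u\cdot\nabla V(u)>0$.
\item[{\bf A2:}] $V$ has nondegenerate local minima at $0$ and at a point $m$,
with $V(0)=0$ and $V(m)=-A<0$.
\item[{\bf A3:}] All other critical values of $V$ are positive.
\end{itemize}
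Thus $V(u)\to+\infty$ as $|u|\to\infty$, and $m$ is the only global minimum.
We call \emph{wave} a pair $(c,h)$, where $c>0$ and $h$ is a nonzero bounded
solution of
\begin{equation}\label{wave}
  h''+ch' \,=\, \nabla V(h)~,\qquad h(+\infty)=0~.
\end{equation}
A wave is a \emph{front} if $h(-\infty)=m$. For systems we need two more
assumptions:
\begin{itemize}
\item[{\bf A4:}] The only bounded solution of $w''=\nabla V(w)$ with
$w(-\infty)=m$ is $w\equiv m$.
\item[{\bf A5:}] For each front $(c,h)$, the bounded solutions of
$\phi''+c\phi'=\nabla^2V(h)\phi$ are multiples of $h'$.
\end{itemize}
Both hold automatically if $n=1$. Indeed, a nonconstant $w$ as in A4 satisfies
$\frac12w'^2=V(w)+A$, so that it is monotone and unbounded. In A5, the quantity
$e^{cy}(\phi h''-\phi'h')$ is constant and vanishes at $-\infty$. For $n\ge2$,
assumption A4 excludes standing structures in the wake of the front, and is a
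weak form of hypothesis H4 in \cite{GR}. It holds, for instance, if
$2(V(u)+A)+(u-m)\cdot\nabla V(u)\ge0$ for all $u$, because $|w-m|^2$ is then
convex. Assumption A5 expresses the transversality of the fronts, a property
which is generic with respect to $V$ \cite{JR}.

Our main result reads as follows. Here and below, $\|\cdot\|$ is the supremum
norm on $\real$.

\begin{theorem}\label{main}
Let $V$ satisfy {\rm A1--A5}. Up to translations, system \eqref{grad} has
finitely many fronts $(c_1,h_1),\dots,(c_q,h_q)$, with $q\ge1$. There exist
$\delta>0$, $\nu>0$ and, for each $R>0$, a number $\mu_R>0$ such that the
following holds whenever $\mu\le\mu_R$.

\smallskip\noindent
i) System \eqref{pert} has travelling waves $\tilde h_j(x-\tilde c_jt)$,
$1\le j\le q$, connecting an equilibrium close to $m$ to an equilibrium close
to $0$, and $|\tilde c_j-c_j|+\|\tilde h_j-h_j\|\to0$ as $\mu\to0$.

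\smallskip\noindent
ii) If $u_0$ is continuous, $\|u_0\|\le R$, and
\begin{equation}\label{lims}
  \limsup_{x\to-\infty}|u_0(x)-m|\,\le\,\delta~,\qquad
  \limsup_{x\to+\infty}|u_0(x)|\,\le\,\delta~,
\end{equation}
then the solution of \eqref{pert} with initial data $u_0$ is global and
bounded, and there exist $j\in\{1,\dots,q\}$ and $x_0\in\real$ such that
\begin{equation}\label{conc}
  \sup_{x\in\real}\bigl|u(x,t)-\tilde h_j(x-\tilde c_jt-x_0)\bigr|
  \,=\,\OO(e^{-\nu t})~,\quad\hbox{as }t\to+\infty~.
\end{equation}
If moreover $\nabla^2V$ is bounded from below and
$\liminf_{|u|\to\infty}u\cdot\nabla V(u)/|u|^2>0$, then $\mu_R$ can be chosen
independent of $R$.
\end{theorem}

When $n=1$ the front is unique \cite{FM}, and the case $n=1$, $\mu=0$ is
Theorem~1.1 of \cite{GR}. For $n\ge2$ and $\mu=0$, convergence to fronts is due
to Risler \cite{R08,R16b}. The new content is the case $\mu>0$. For example, if
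$0<a<1/2$ and $\gamma$ is below a threshold which depends only on $a$, then
every solution of the extended Fisher--Kolmogorov equation
\[
  u_t\,=\,-\gamma u_{xxxx}+u_{xx}+u(1-u)(u-a)
\]
with bounded continuous data satisfying \eqref{lims} converges exponentially to
a translate of one front. As far as we know, earlier results for equations of
the form \eqref{pert} without a comparison principle are local when $\mu>0$:
they give the existence of fronts and their stability under small disturbances
\cite{Sattinger,Henry,GardnerJones}.

It is essential that $\mu_R$ does not depend on $u_0$. For one given $u_0$,
convergence to a stable front for small $\mu$ would follow from the case
$\mu=0$ and from continuous dependence on a finite time interval. But
\eqref{lims} allows a transition zone of any length, filled with any pattern,
so there is no bound on the time needed to approach a front.

To overcome this difficulty we forget the form of the perturbation altogether.
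Let $S(t)$ be the semiflow of \eqref{grad} on $X=C_b(\real,\real^n)$, let
$S=S(1)$, and let $\BB_R$ be the closed ball of radius $R$ in $X$. In the
spirit of Conley \cite{Conley}, we call \emph{$\eta$-orbit} a sequence
$(u_k)_{k\ge0}$ in $\BB_R$ such that
\[
  \|u_{k+1}-Su_k\|\,\le\,\eta~,\quad\hbox{for all }k\ge0~.
\]
We fix $\beta>0$ and $0<\epsilon<\min(1,|m|/4)$ such that
\begin{equation}\label{epsdef}
  \nabla^2V(u)\,\ge\,\beta I\quad\hbox{if }|u|\le2\epsilon
  \hbox{ or }|u-m|\le2\epsilon~,
\end{equation}
and we set $\delta=\epsilon/2$. Following \cite{Muratov,GR}, we introduce the
\emph{invasion point}
\[
  \bar x_k\,=\,\sup\{x\in\real\,:\,|u_k(x)|\ge\epsilon\}~.
\]
A wave is \emph{normalized} if $|h(0)|=\epsilon$ and $|h|\le\epsilon$ on
$\real_+$. We denote by $\Sigma$ the set of speeds of all waves.

The weighted energies are infinite along a typical $\eta$-orbit, and we use
them only to classify entire solutions of \eqref{grad}. From this
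classification we deduce that, if $b\notin\Sigma$, the sequence $\bar x_k-bk$
has no local maximum on large scales. The speed of the invasion point can
therefore cross the value $b$ only upwards. This leads to the following result,
in which $m$ plays no role.

\begin{proposition}\label{local}
Assume that $V$ satisfies {\rm A1} and has a nondegenerate local minimum at
$0$, with $V(0)=0$. Assume also that $\Sigma$ has empty interior. For all
$R,s,L,\alpha>0$ there exists $\eta>0$ with the following property. If an
$\eta$-orbit satisfies $\bar x_0<+\infty$ and
$\bar c:=\limsup_{k\to\infty}\bar x_k/k\ge s$, then for each sufficiently large
$k$ there is a normalized wave $(c,h)$ such that
\begin{equation}\label{locconv}
  |c-\bar c|\,\le\,\alpha~,\qquad
  \sup_{z\ge-L}|u_k(\bar x_k+z)-h(z)|\,\le\,\alpha~.
\end{equation}
\end{proposition}

The hypothesis on $\Sigma$ is one of the generic assumptions of \cite{R16b}.
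Under A1--A5 we shall see that $\Sigma$ is finite. A second classification
result shows that the state $m$ spreads along $\eta$-orbits, and this gives
control on the whole line. Let $\FF\subset X$ be the set of the profiles of all
fronts.

\begin{theorem}\label{chains}
Assume that {\rm A1--A4} hold and that $\Sigma$ has empty interior. For all
$R,\alpha>0$ there exists $\eta>0$ such that every $\eta$-orbit whose first
term satisfies \eqref{lims} has $\dist(u_k,\FF)\le\alpha$ for all sufficiently
large $k$.
\end{theorem}

Theorem~\ref{chains} applies in particular to
$u_t=u_{xx}-\nabla V(u)+f(x,t)$ for any uniformly small forcing $f$, and hence
to weakly heterogeneous media. Translation invariance is needed only to pass
from Theorem~\ref{chains} to \eqref{conc}.

Let us indicate the limits of these results. We do not treat terraces, and the
threshold $\mu_R$ comes from compactness arguments, so that it is not explicit.
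Some smallness assumption is necessary, however, even for gradient systems.

\begin{theorem}\label{example}
There exist $V\in C^\infty(\real^5)$ satisfying {\rm A1--A5} and a diagonal
matrix $D$ with positive entries such that the system
$u_t=Du_{xx}-\nabla V(u)$ has a bounded solution, connecting $m$ to $0$, which
is time-periodic in a moving frame and does not approach the translates of any
fixed profile.
\end{theorem}

Section~\ref{prelim} collects elementary estimates on \eqref{grad}. In
Section~\ref{speed} we classify entire solutions and control the speed of the
invasion point. Proposition~\ref{local} is proved in Section~\ref{leading},
Theorem~\ref{chains} in Section~\ref{repair}, and Theorem~\ref{main} in
Section~\ref{expo}. The example is constructed in Section~\ref{rotating}.

\section{Preliminary estimates}\label{prelim}

We use the scalar maximum principle freely for quantities such as $|u|$, where
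$u$ solves the reference system \eqref{grad}. By A1 there are $R_0,a_0>0$ such
that $u\cdot\nabla V(u)\ge a_0$ for $|u|\ge R_0$. Since
$(\partial_t-\partial_x^2)|u|^2\le-2u\cdot\nabla V(u)$, we have
\begin{equation}\label{absorb}
  \|S(t)u\|^2\,\le\,\max\bigl(R_0^2\,,\,\|u\|^2-2a_0t\bigr)~.
\end{equation}
By an \emph{entire solution} we always mean a bounded solution of \eqref{grad}
on $\real\times\real$. By \eqref{absorb}, it satisfies $|U|\le R_0$. We fix
$R\ge R_0+1$, which is no loss of generality, and constants may depend on $V$
and $R$. If $u,v\in\BB_R$, then pointwise
\begin{equation}\label{locality}
  |S(t)u-S(t)v|\,\le\,e^{K_0t}\,e^{t\partial_x^2}|u-v|~,\qquad
  K_0=\sup_{|w|\le R}|\nabla^2V(w)|~.
\end{equation}

Let $u_*$ denote either $0$ or $m$. Only $u_*=0$ occurs in
Sections~\ref{speed} and~\ref{leading}. By \eqref{epsdef}, the function
$w=|u-u_*|$ satisfies
\begin{equation}\label{subsol}
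  w_t\,\le\,w_{xx}-\beta w\quad\hbox{wherever }0<w\le2\epsilon~.
\end{equation}
Hence $\|S(t)u-u_*\|\le e^{-\beta t}\|u-u_*\|$ if $\|u-u_*\|\le\epsilon$. In
particular, every entire solution satisfies
\begin{equation}\label{trivial}
  \|U(\cdot,k)-u_*\|\le\epsilon\ \hbox{ for all integers }k\le0
  \quad\Longrightarrow\quad U\equiv u_*~.
\end{equation}

\begin{lemma}\label{onestep}
There exist $C_0,\eta_0>0$ such that, if $u\in\BB_R$ and $|u-u_*|\le\epsilon$
on $[x-C_0,x+C_0]$, then $|(Su)(x)-u_*|<\epsilon-\eta_0$ and
$|(S(t)u)(x)-u_*|\le2\epsilon$ for $t\in[0,1]$.
\end{lemma}

\proof Let $v$ be the pointwise projection of $u$ onto the closed ball of
radius $\epsilon$ centered at $u_*$. Then
$\|S(t)v-u_*\|\le\epsilon e^{-\beta t}$, and \eqref{locality} gives
$|S(t)u-S(t)v|(x)\le2Re^{K_0}{\rm erfc}(C_0/2)$ for $t\le1$. We take
$\eta_0=(1-e^{-\beta})\epsilon/3$, and $C_0$ so large that the last bound is at
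most $\eta_0$. \QED

From now on, all $\eta$-orbits have $\eta\le\eta_0$. Lemma~\ref{onestep} then
gives
\begin{equation}\label{jump}
  \bar x_{k+1}\,\le\,\bar x_k+C_0~.
\end{equation}
No lower bound of this kind holds in general. The next lemma relates
$\eta$-orbits to entire solutions.

\begin{lemma}\label{limit}
Let $(u^j_k)_{k\ge0}$ be $\eta_j$-orbits with $\eta_j\to0$, let $k_j\to\infty$,
and let $x_j\in\real$. There is an entire solution $U$ such that, along a
subsequence, $u^j_{k_j+k}(x_j+\cdot)\to U(\cdot,k)$ locally uniformly for every
$k\in\integer$.
\end{lemma}

\proof For $k\ge1$, the function $u^j_k$ is within $\eta_j$ of the set
$S\BB_R$, which is bounded in $C^1_b$. Ascoli's theorem and a diagonal argument
give limits $U_k\in\BB_R$. By \eqref{locality}, $S$ is continuous on $\BB_R$
for locally uniform convergence, so that $U_{k+1}=SU_k$. \QED

We call $U$ a \emph{limit around} $(x_j,k_j)$. Finally, we need a decay
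estimate.

\begin{lemma}\label{decay}
Let $U$ be an entire solution, $\lambda>0$ and $t_0\le+\infty$. Let $\xi$ be
continuous, affine on $\real_-$ and on $\real_+$, with
$\lambda\xi'\ge\lambda^2-\beta$. If $|U(x,t)-u_*|\le2\epsilon$ for $t\le t_0$
and $x\ge\xi(t)$, then
\[
  |U-u_*|+|U_x|+|U_t|+|U_{xx}|+|U_{xt}|\,\le\,
  C\min\bigl(1,e^{-\lambda(x-\xi(t))}\bigr)~,\quad x\in\real~,\ t\le t_0~,
\]
where $C$ depends only on $V$, $\lambda$ and $\sup|\xi'|$.
\end{lemma}

\proof For $t_1<t_0$, the function
$2\epsilon(e^{-\lambda(x-\xi(t))}+e^{-\beta(t-t_1)})$ is a supersolution of
$w_t=w_{xx}-\beta w$. By \eqref{subsol}, it dominates $|U-u_*|$ for
$t_1\le t\le t_0$ and $x\ge\xi(t)$. Letting $t_1\to-\infty$ we obtain the bound
on $U-u_*$. The other bounds follow from interior estimates, because $U-u_*$,
$U_x$ and $U_t$ solve linear systems $w_t=w_{xx}-B(x,t)w$ with $B$ bounded.
\QED

\section{Control of the invasion speed}\label{speed}

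We begin with a Liouville theorem. For scalar equations, statements of this
type are proved by comparison arguments, see \cite{BH}. Our proof compares the
energies of frames slightly slower and slightly faster than the invasion, an
idea taken from \cite{R08,GR}. Nothing is assumed about the solution behind the
invasion point.

\begin{proposition}\label{liouville}
Let $c>0$ and let $U$ be an entire solution. Assume that for each $\kappa>0$
there exists $K$ such that
\begin{equation}\label{cone}
  |U(x,k)|\,\le\,\epsilon\quad\hbox{for all }k\in\integer
  \hbox{ and }x\ge ck+\kappa|k|+K~.
\end{equation}
Then $U(x,t)=h(x-ct)$, where $h$ solves \eqref{wave}.
\end{proposition}

\proof Let $0<\kappa\le\beta/c$. By Lemma~\ref{onestep}, we have
$|U(x,t)|\le2\epsilon$ for $x\ge\xi(t):=ct+\kappa|t|+K'$, where $K'$ depends on
$\kappa$. Lemma~\ref{decay} thus applies with $\lambda=c$. Since
$|V(U)|\le C|U|^2$, the energy
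\[
  E_b(t)\,=\,\int_\real e^{b(x-bt)}\Bigl(\frac12|U_x|^2+V(U)\Bigr)\d x
\]
is finite and depends continuously on $b\in(0,2c)$, and
$|E_b(t)|\le C_b\,e^{b(\xi(t)-bt)}$. The same decay justifies the integration
by parts which gives
\begin{equation}\label{dissip}
  E_b'(t)\,=\,-\int_\real e^{b(x-bt)}|U_t+bU_x|^2\d x\,\le\,0~.
\end{equation}
If $b<c$, we choose $\kappa<c-b$ and find that $E_b(t)\to0$ as $t\to-\infty$.
Hence $E_b(t)\le0$ for all $t$. If $b>c$, we choose $\kappa<b-c$ and find that
$E_b(t)\to0$ as $t\to+\infty$. Hence $E_b(t)\ge0$ for all $t$. Letting $b\to c$
from both sides we get $E_c\equiv0$, so that $U_t+cU_x=0$ by \eqref{dissip}.
The profile tends to zero at $+\infty$ by Lemma~\ref{decay}. \QED

We deduce that a speed outside $\Sigma$ acts as a barrier for the invasion
point.

\begin{proposition}\label{barrier}
Let $b>0$, $b\notin\Sigma$. There exist $\eta(b)>0$ and $K(b)$ such that every
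$\eta(b)$-orbit whose invasion points are all finite satisfies
\begin{equation}\label{slow}
  \bar x_k-\bar x_i\,\le\,b(k-i)+K(b)\quad\hbox{for all }k\ge i\ge0~,
\end{equation}
or else, for some $k_0$,
\begin{equation}\label{fast}
  \bar x_k-\bar x_i\,\ge\,b(k-i)-K(b)\quad\hbox{for all }k\ge i\ge k_0~.
\end{equation}
\end{proposition}

\proof Let $y_k=\bar x_k-bk$. We claim that there exist an integer $N\ge1$ and
$\eta(b)>0$ such that all these orbits satisfy
\begin{equation}\label{nomax}
  \max_{|i-k|\le N}y_i\,\ge\,y_k+1~,\quad\hbox{for all }k\ge N~.
\end{equation}
Otherwise there are $\eta_j$-orbits with $\eta_j\to0$, and integers $k_j\ge j$,
such that $y^j_i<y^j_{k_j}+1$ for $|i-k_j|\le j$. A limit $U$ around
$(\bar x^j_{k_j},k_j)$ satisfies $|U(0,0)|=\epsilon$, and
$|U(x,k)|\le\epsilon$ for all $k\in\integer$ and $x\ge bk+1$. By
Proposition~\ref{liouville} we have $b\in\Sigma$, a contradiction.

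We set $K(b)=C_0N$, and we say that $k\ge N$ is a \emph{record} if $y_k\ge y_i$
for $k-N\le i\le k$. Suppose first that there is no record, and fix $i\ge0$.
The bound $y_k\le y_i+C_0N$ holds for $i\le k<i+N$ by \eqref{jump}. It extends
to all larger $k$ by induction, because $y_k$ is smaller than one of the $N$
preceding terms. This is \eqref{slow}.

Suppose now that $k_0$ is a record. Given a record $k_l$, let $k_{l+1}$ be a
point where $y$ is maximal on $[k_l-N,k_l+N]$. By \eqref{nomax} we have
$y_{k_{l+1}}\ge y_{k_l}+1$. Thus $k_l<k_{l+1}\le k_l+N$, and $k_{l+1}$ is again
a record. Using \eqref{jump}, we find
\[
  y_{k_{l+1}}-C_0N\,\le\,y_i\,\le\,y_{k_{l+1}}~,\quad
  \hbox{for }k_l\le i\le k_{l+1}~.
\]
As $y_{k_l}$ increases with $l$, this implies \eqref{fast}. \QED

\section{Local approach to a travelling wave}\label{leading}

We now prove Proposition~\ref{local}. Note that the invasion points of the
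orbits under consideration are all finite, by \eqref{jump} and because
$\bar c\ge s$.

Suppose that the statement fails for some $R,s,L,\alpha$. Then there are
$\eta_j$-orbits $(u^j_k)$, with $\eta_j\to0$ and $\bar c_j\ge s$, each of which
has infinitely many \emph{bad} times $k$, at which no normalized wave satisfies
\eqref{locconv}. Since $\bar c_j\le C_0$, we can assume that $\bar c_j\to c>0$.
We choose positive speeds $b_l^-<c<b_l^+$ outside $\Sigma$ such that
$b_l^\pm\to c$ as $l\to\infty$, and we set $K_l=\max(K(b_l^-),K(b_l^+))$.

Let $P_j$ be the set of all $l\le j$ such that $\eta_j\le\eta(b_l^\pm)$ and
$b_l^-<\bar c_j<b_l^+$. Each $l$ belongs to $P_j$ for all large $j$. If
$l\in P_j$, the $j$-th orbit cannot satisfy \eqref{slow} with $b=b_l^-$, nor
\eqref{fast} with $b=b_l^+$. By Proposition~\ref{barrier}, there is an integer
$i_j$ such that
\begin{equation}\label{pinch}
  b_l^-(k-i)-K_l\,\le\,\bar x^j_k-\bar x^j_i\,\le\,b_l^+(k-i)+K_l~,
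  \quad\hbox{for }l\in P_j\hbox{ and }k\ge i\ge i_j~.
\end{equation}
We pick a bad time $k_j\ge i_j+j$ and a limit $U$ around
$(\bar x^j_{k_j},k_j)$. By \eqref{pinch}, for every $l$ we have
$|U(x,k)|\le\epsilon$ if $k\ge0$ and $x\ge b_l^+k+K_l$, and also if $k\le0$ and
$x\ge b_l^-k+K_l$. Thus \eqref{cone} holds, and $U(x,t)=h(x-ct)$. By the
definition of the invasion point, $(c,h)$ is a normalized wave.

Along the subsequence, $u^j_{k_j}(\bar x^j_{k_j}+\cdot)$ converges to $h$
locally uniformly. To see that the convergence is uniform on $[-L,+\infty)$,
let $z_j\to+\infty$. By \eqref{pinch}, any limit $U$ around
$(\bar x^j_{k_j}+z_j,k_j)$ satisfies $\|U(\cdot,k)\|\le\epsilon$ for all
$k\le0$, hence vanishes by \eqref{trivial}. Therefore
$u^j_{k_j}(\bar x^j_{k_j}+z_j)-h(z_j)\to0$. We conclude that \eqref{locconv}
holds at time $k_j$ for some large $j$, although $k_j$ is a bad time. \QED

\section{Repair of the wake}\label{repair}

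In this section we assume A1--A4 and prove Theorem~\ref{chains}. The starting
point is a second Liouville theorem. Its proof uses a localized energy in the
laboratory frame, as in \cite{GS} and \cite[Section~5]{GR}.

\begin{proposition}\label{ancient}
If $U$ is an entire solution such that $|U(x,k)-m|\le\epsilon$ for all $x\le0$
and all integers $k\le0$, then $U\equiv m$.
\end{proposition}

\proof Let $w=U-m$. We apply Lemmas~\ref{onestep} and~\ref{decay}, with $x$
replaced by $-x$, and find that $w$ and its derivatives are bounded by
$C\min(1,e^{\sqrt\beta x})$ for $t\le0$. If $0<\kappa\le\min(1,\sqrt\beta)$,
the functions
\[
  E(t)=\int_\real e^{-\kappa x}\Bigl(\frac12|w_x|^2+V(U)+A\Bigr)\d x\,\ge\,0~,
  \qquad \DD(t)=\int_\real e^{-\kappa x}|w_t|^2\d x
\]
are thus bounded for $t\le0$, and
\begin{equation}\label{Eprime}
  E'\,=\,-\DD+\kappa\int_\real e^{-\kappa x}w_x\cdot w_t\d x
  \,\le\,-\frac12\DD+\kappa^2E~.
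\end{equation}
We shall bound $E$ in terms of $\DD$, with constants $C$ independent of
$\kappa$ and $t$. Let $\xi=\xi(t)\in(-\infty,+\infty]$ be the first point from
the left where $|w|=\epsilon$. We multiply \eqref{grad} by $e^{-\kappa x}w$ and
integrate over $(-\infty,\xi)$, where $w\cdot\nabla V(U)\ge\beta|w|^2$. This
gives
\[
  \int_{-\infty}^\xi e^{-\kappa x}\bigl(|w_x|^2+\beta|w|^2\bigr)\d x\,\le\,
  Ce^{-\kappa\xi}+\int_{-\infty}^\xi e^{-\kappa x}|w|
  \bigl(|w_t|+\kappa|w_x|\bigr)\d x~.
\]
By Young's inequality, the left-hand side is at most $C(e^{-\kappa\xi}+\DD)$.
The interval $(\xi,+\infty)$ contributes at most $Ce^{-\kappa\xi}/\kappa$ to
$E$. Hence
\begin{equation}\label{EleD}
  E\,\le\,C\bigl(\DD+\kappa^{-1}e^{-\kappa\xi}\bigr)~.
\end{equation}

Next, there is $L>0$ such that $\int_{\xi-L}^{\xi+L}|w_t|^2\d x\ge1/L$ whenever
$t\le0$ and $\xi(t)<\infty$. Otherwise a sequence $U(\xi(t_j)+\cdot,t_j)$ would
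converge to a bounded solution of $v''=\nabla V(v)$ with $|v(0)-m|=\epsilon$
and $|v-m|\le\epsilon$ on $\real_-$. Lemma~\ref{decay} would give
$v(-\infty)=m$, contrary to A4. It follows that
$e^{-\kappa\xi}\le Le^L\DD$, and \eqref{EleD} becomes $E\le C\DD/\kappa$.
Returning to \eqref{Eprime}, we obtain $E'\le-(\kappa/(2C)-\kappa^2)E$. For
small $\kappa$, the only nonnegative solution of this inequality which is
bounded on $\real_-$ is $E\equiv0$. Thus $U\equiv m$. \QED

As a consequence, any long enough stretch of the state $m$ expands, whatever
surrounds it.

\begin{proposition}\label{spread}
There exist $s,\Lambda,\eta_1>0$ such that, if an $\eta_1$-orbit satisfies
$|u_k-m|\le\epsilon$ on $[a-\Lambda,a+\Lambda]$, then
\[
  |u_i(x)-m|\,\le\,\epsilon\quad\hbox{for all }i\ge k
  \hbox{ and }|x-a|\le s(i-k)~.
\]
\end{proposition}

\proof We first claim that there exist $N\ge1$ and $\eta_1>0$ with the
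following property. If $i\ge N$, and if $|u_l-m|\le\epsilon$ for
$i-N\le l<i$ on an interval $J$ of length at least $2N$, then
$|u_i-m|\le\epsilon$ on $J+[-1,1]$. If not, we find counterexamples with
$N_j\to\infty$ and $\eta_j\to0$, in which the conclusion fails at some point
$(x_j,i_j)$. The interval $J_j$ contains $[x_j+1,x_j+N_j]$ or
$[x_j-N_j,x_j-1]$. A limit $U$ around $(x_j,i_j)$ therefore satisfies
$|U(\cdot,k)-m|\le\epsilon$ on a fixed half-line for all $k\le-1$, while
$|U(0,0)-m|\ge\epsilon$. Up to a translation and a reflection, this contradicts
Proposition~\ref{ancient}.

Now let $\Lambda=(C_0+1)N$ and $s=1/N$. By Lemma~\ref{onestep}, we have
$|u_i-m|\le\epsilon$ on $[a-N,a+N]$ for $k\le i<k+N$. By the claim, this
remains true for all $i\ge k$. Applying the claim repeatedly, we obtain
$|u_i-m|\le\epsilon$ on $[a-N-l,a+N+l]$ for all $l\ge0$ and $i\ge k+lN$. \QED

\begin{lemma}\label{compact}
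Every wave is a front. The profiles of the normalized fronts form a compact
subset $\FF_0$ of $X$.
\end{lemma}

\proof If $(c,h)$ is a wave, multiplying \eqref{wave} by $h'$ yields
\begin{equation}\label{hamilt}
  \frac12|h'(y)|^2-V(h(y))\,=\,c\int_y^\infty|h'|^2\d z~.
\end{equation}
Thus $h'\in L^2$. As $h'$ and $h''$ are uniformly continuous, both tend to zero
at $-\infty$. So does $\nabla V(h)$, whereas $V(h)$ has a negative limit. By A3
we have $h(-\infty)=m$, and $c\int_\real|h'|^2\d y=A$.

If $h$ is normalized, the orbit $u_k=h(\cdot-ck)$ has $\bar x_k=ck$, so that
$s\le c\le C_0$ by Proposition~\ref{spread} and \eqref{jump}. A sequence
$(c^j,h^j)$ of normalized fronts therefore has a subsequence converging in
$\real\times C^2_{\rm loc}$ to some $(c,h)$. By Lemma~\ref{decay} with
$\lambda=\sqrt\beta$, the convergence is uniform on $\real_+$, and $(c,h)$ is a
normalized front. Since $c^j\int|(h^j)'|^2=A=c\int|h'|^2$, we have
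$(h^j)'\to h'$ in $L^2$, and also uniformly because the second derivatives are
bounded. By \eqref{hamilt}, $V(h^j)\to V(h)$ uniformly on $\real$. As $m$ is
the only global minimum of $V$, it follows that $\|h^j-h\|\to0$. \QED

\noindent{\bf Proof of Theorem~\ref{chains}:} Consider an $\eta$-orbit
satisfying \eqref{lims}, with $\eta\le\eta_1$. Then $\bar x_0<+\infty$, and by
Proposition~\ref{spread} there is $a_1\in\real$ such that
\begin{equation}\label{left}
  |u_k-m|\,\le\,\epsilon\quad\hbox{on }(-\infty,a_1+sk]~,\quad
  \hbox{for all }k\ge0~.
\end{equation}
In particular $\bar c\ge s$, so that Proposition~\ref{local} applies. By
Lemma~\ref{compact}, there is $L_1>0$ such that $|h-m|\le\epsilon/2$ on
$(-\infty,-L_1]$ for all $h\in\FF_0$. Let $L=L_1+2\Lambda+C_0$. If $\eta$ is
small enough, independently of the orbit, there is $k_0$ such that
\[
  |u_k-m|\,\le\,\epsilon\quad\hbox{on }[\bar x_k-L,\bar x_k-L_1]~,\quad
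  \hbox{for all }k\ge k_0~.
\]
Set $a_k=\bar x_k-L_1-\Lambda$ for $k\ge k_0$, where we may assume $k_0\ge2$.
By Proposition~\ref{spread}, we have $|u_i-m|\le\epsilon$ on $[a_k-C_0,a_k]$
for all $i\ge k\ge k_0$. Since $a_{k+1}\le a_k+C_0$, these intervals for
$k_0\le k\le i$ cover $[a_{k_0},a_i]$. Together with \eqref{left}, this shows
that
\begin{equation}\label{wake}
  |u_k-m|\,\le\,\epsilon\quad\hbox{on }(-\infty,\bar x_k-L_1]~,\quad
  \hbox{for all large }k~.
\end{equation}

We claim that, for some $L'>0$ and all sufficiently small $\eta$, all these
orbits satisfy $|u_k-m|\le\alpha/2$ on $(-\infty,\bar x_k-L']$ for large $k$.
If not, there are $\eta_j$-orbits with $\eta_j\to0$, times $k_j\ge j$ such that
\eqref{wake} holds for $k\ge k_j-j$, and points $x_j\le\bar x^j_{k_j}-j$ where
$|u^j_{k_j}(x_j)-m|>\alpha/2$. By \eqref{jump} we have
$\bar x^j_{k_j+k}\ge\bar x^j_{k_j}-C_0|k|$ for $k\le0$. A limit $U$ around
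$(x_j,k_j)$ thus satisfies $\|U(\cdot,k)-m\|\le\epsilon$ for all $k\le0$, and
$U(0,0)\ne m$. This contradicts \eqref{trivial}.

Increasing $L'$, we can assume that $|h-m|\le\alpha/2$ on $(-\infty,-L']$ for
all $h\in\FF_0$. It remains to apply Proposition~\ref{local} with $L=L'$. \QED

\section{Exponential convergence}\label{expo}

We now assume A1--A5. The local analysis below is a version for maps of the
classical stability theory with asymptotic phase \cite{Sattinger,Henry}, in
which the front is allowed to be unstable. We write $X^1=C^1_b(\real,\real^n)$,
$\|u\|_1=\|u\|+\|u'\|$, $\tau_au=u(\cdot+a)$, and
$\MM(h)=\{\tau_ah\,:\,a\in\real\}$.

Let $(c,h)$ be a normalized front. By Lemma~\ref{decay}, $h'$ and $h''$ are
$\OO(e^{-\lambda y})$ as $y\to+\infty$, where $\lambda>c$ solves
$\lambda^2-c\lambda=\beta$. Hence $e^{cy}h'\in W^{1,1}(\real)$, and we can
define
\[
  \ell(w)\,=\,\frac{\int_\real e^{cy}h'\cdot w\d y}
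  {\int_\real e^{cy}|h'|^2\d y}~,\qquad Y\,=\,\{w\in X\,:\,\ell(w)=0\}~.
\]
The map $\tau_cS:X\to X^1$ is of class $C^1$ and fixes $h$. Its derivative at
$h$ is $T=e^{\LL}$, where $\LL=\partial_y^2+c\partial_y-\nabla^2V(h)$.

\begin{lemma}\label{hyperbolic}
The space $Y$ is invariant under $T$, and the spectrum of $T|_Y$ does not meet
the unit circle.
\end{lemma}

\proof Let $B(y)\ge\beta I$ be a continuous symmetric matrix which equals
$\nabla^2V(h(y))$ for large $|y|$. The semigroup generated by
$\LL_0=\partial_y^2+c\partial_y-B$ has norm at most $e^{-\beta t}$, and $\LL$
is a relatively compact perturbation of $\LL_0$. The spectrum of $\LL$ in the
half-plane $\{{\rm Re}\,z>-\beta\}$ thus consists of isolated eigenvalues of
finite multiplicity.

If $\LL\phi=i\omega\phi$ with $\omega\in\real$ and $\phi\ne0$ bounded, then
$|\phi|''+c|\phi|'\ge\beta|\phi|$ on $\real_+$. Hence $\phi$ and $\phi'$ are
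$\OO(e^{-\lambda y})$. Multiplying by $e^{cy}\bar\phi$ and integrating, we find
$\omega=0$, so that $\phi$ is a multiple of $h'$ by A5. An integration by parts
shows that $\ell\circ\LL=0$, while $\ell(h')=1$. Therefore $Y$ is invariant,
$0$ is an algebraically simple eigenvalue, and $\LL|_Y$ has no spectrum on the
imaginary axis. Finally, the nonzero spectrum of $e^{\LL|_Y}$ is the
exponential of the spectrum of $\LL|_Y$, because this operator is sectorial
\cite[Section~2.3]{Lunardi}. \QED

We say that a map $\Phi:\BB_R\to X^1$ is \emph{$\eta$-close to $S$} if it
commutes with translations and if, for all $u,v\in\BB_R$,
\[
  \|(\Phi-S)u\|_1\,\le\,\eta~,\qquad
  \|(\Phi-S)u-(\Phi-S)v\|_1\,\le\,\eta\|u-v\|~.
\]

\begin{proposition}\label{phase}
There exist $r_1,\eta_2,\nu,C>0$, depending only on $V$ and $h$, such that the
following holds if $\Phi$ is $\eta$-close to $S$ with $\eta\le\eta_2$. There is
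a pair $(\tilde c,\tilde h)\in\real\times X^1$ with
\[
  \Phi\tilde h\,=\,\tilde h(\cdot-\tilde c)~,\qquad
  |\tilde c-c|+\|\tilde h-h\|\,\le\,C\eta~.
\]
Moreover, if $u_{k+1}=\Phi u_k$ and $\dist(u_k,\MM(h))\le r_1$ for all large
$k$, then $\|u_k-\tilde h(\cdot-\tilde ck-x_0)\|=\OO(e^{-\nu k})$ for some
$x_0\in\real$.
\end{proposition}

\proof Since $e^{cy}h'\in W^{1,1}$, the function
$(a,v)\mapsto\ell(\tau_av-h)$ is $C^1$ on $\real\times X$. By the implicit
function theorem, for $v$ near $h$ it has a unique small zero $a=a(v)$, which
is a $C^1$ function of $v$ with derivative $-\ell$ at $h$. We set
$\Pi(v)=\tau_{a(v)}v-h\in Y$. If $a=a(v)$ and $\hat a=a(\hat v)$, then
\[
  \Pi(v)-\Pi(\hat v)\,=\,\tau_a(v-\hat v)+\int_{\hat a}^a\tau_b\hat v'\d b
  \,=\,v-\hat v-\ell(v-\hat v)h'+o(\|v-\hat v\|_1)~,
\]
in the norm of $X$, as $v,\hat v\to h$ in $X^1$. Let $Y_r$ be the closed ball
of radius $r$ in $Y$, and define $P(w)=\Pi(\tau_c\Phi(h+w))$ for $w\in Y_r$.
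Then $\|P(0)\|\le C\eta$, and the Lipschitz constant of $P-T$ on $Y_r$ tends to
zero as $r,\eta\to0$.

By Lemma~\ref{hyperbolic}, there are an invariant splitting $Y=Y^s\oplus Y^u$
and an equivalent norm $|w|_*=\max(|w^s|_*,|w^u|_*)$ for which $T|_{Y^s}$ and
$(T|_{Y^u})^{-1}$ have norm at most $\rho<1$. We fix $\theta>0$ with
$\rho+\theta<1<\rho^{-1}-\theta$. We take $r$, and then $\eta_2$, so small that
$P-T$ is $\theta$-Lipschitz in this norm and that $(I-T)^{-1}(P-T)$ is a
contraction of $Y_r$ with ratio $1/2$. This gives a fixed point $w_*$ of $P$
with $\|w_*\|\le C\eta$. The first assertion follows, with $\tilde h=h+w_*$ and
$\tilde c=c+a(\tau_c\Phi\tilde h)$.

If $r_1$ is small, any $u$ within $r_1$ of $\MM(h)$ has a representation
$\tau_bu=h+w$ with $w\in Y_r$. There is only one representation with $w\in Y$
small. Indeed, two of them give
$\|\tau_{b-\hat b}h-h\|\le\|w\|+\|\hat w\|$, so that $b-\hat b$ is small, and
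then $b=\hat b$ by the uniqueness of $a(\cdot)$. Writing
$\tau_{b_k}u_k=h+w_k$, we thus have for large $k$
\begin{equation}\label{skew}
  w_{k+1}\,=\,P(w_k)~,\qquad
  b_{k+1}\,=\,b_k+c+a\bigl(\tau_c\Phi(h+w_k)\bigr)~.
\end{equation}
Let $d_k=w_k-w_*$. If $|d_k^u|_*>|d_k^s|_*$, then
\[
  |d_{k+1}^u|_*\,\ge\,(\rho^{-1}-\theta)|d_k^u|_*\,>\,
  (\rho+\theta)|d_k^u|_*\,\ge\,|d_{k+1}^s|_*~.
\]
By induction $d_k$ would then be unbounded, which is absurd. Hence
$|d_k|_*=|d_k^s|_*$ for all large $k$, and
$|d_{k+1}|_*\le(\rho+\theta)|d_k|_*$. With $e^{-\nu}=\rho+\theta$, we obtain
$\|d_k\|=\OO(e^{-\nu k})$. By \eqref{skew}, it follows that
$b_k=\tilde ck+x_0+\OO(e^{-\nu k})$ for some $x_0$. Since $\tilde h\in X^1$,
the proof is complete. \QED

Let $\Phi_t$ denote the local semiflow of \eqref{pert}, and let $\Phi=\Phi_1$.

\begin{lemma}\label{close}
Given $\eta>0$, if $\mu$ is small enough, the maps $\Phi_t$, $t\in[0,1]$, are
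defined, uniformly bounded and uniformly Lipschitz on $\BB_R$, and $\Phi$ is
$\eta$-close to $S$.
\end{lemma}

\proof Let $G_t$ be the kernel of $\exp(t(-\gamma\partial_x^4+D\partial_x^2))$,
and let $G^0_t$ be the heat kernel. Then $G_t$ is the convolution of the
kernels of $e^{-\gamma t\partial_x^4}$ and $e^{tD\partial_x^2}$. As
$\gamma\to0$, the first is an approximate identity with constant $L^1$ norm.
The second is $t^{-1/2}\Gamma_D(x/\sqrt t)$, where
$\hat\Gamma_D(\xi)=e^{-\xi^2D}$, and $\Gamma_D\to\Gamma_I$ in the Schwartz
space as $D\to I$. Thus there is $M\ge1$ such that, for small $\mu$ and each
$t\in(0,1]$,
\begin{equation}\label{kernel}
  \|G_t\|_{L^1}+t^{2/3}\|\partial_xG_t\|_{L^1}\,\le\,M~,\qquad
  \lim_{\mu\to0}\|G_t-G^0_t\|_{W^{1,1}}\,=\,0~.
\end{equation}
Let $f_0=-\nabla V$ and $f=f_0+g$. For $u_0\in\BB_R$, the functions
$u(t)=\Phi_tu_0$ and $u^0(t)=S(t)u_0$ satisfy
\begin{align*}
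  u(t)-u^0(t)\,=\,&(G_t-G^0_t)*u_0
  +\int_0^t(G_{t-s}-G^0_{t-s})*f_0(u^0(s))\d s\\
  &+\int_0^tG_{t-s}*\bigl(f(u(s))-f_0(u^0(s))\bigr)\d s~.
\end{align*}
Let $\Delta(t)=\|G_t-G^0_t\|_{L^1}\le M+1$. As long as $t\le1$ and
$\|u\|\le(M+2)R+1$, Gronwall's lemma gives
\[
  \|u(t)-u^0(t)\|\,\le\,R\Delta(t)+C\Bigl(\mu+\int_0^1\Delta(s)\d s\Bigr)~.
\]
The last term tends to zero with $\mu$, by dominated convergence. For small
$\mu$ the assumed bound on $u$ therefore persists up to $t=1$. Moreover
$\|u(t)-u^0(t)\|\to0$ as $\mu\to0$ for each $t\in(0,1]$, uniformly in
$u_0\in\BB_R$. Differentiating the integral formula in $x$, and using
\eqref{kernel} and dominated convergence, we get $\|u(1)-u^0(1)\|_1\to0$
uniformly.

The derivatives of $\Phi_t$ and $S(t)$ with respect to $u_0$ solve the
corresponding linear integral equations, with coefficients $\nabla f(u(s))$ and
$\nabla f_0(u^0(s))$. These coefficients are bounded, and their difference
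tends to zero for each $s>0$, uniformly in $u_0$. The same argument then shows
that the derivative of $\Phi_t$ is bounded, and that the derivative of $\Phi-S$
tends to zero as an operator from $X$ to $X^1$, uniformly on the convex set
$\BB_R$. \QED

We also note that, by iteration of Duhamel's formula, two solutions of
\eqref{pert} which are bounded on $[0,t]$ satisfy
\begin{equation}\label{tails}
  |\Phi_tu-\Phi_tv|\,\le\,{\cal K}*|u-v|~,\quad
  \hbox{for some }{\cal K}\in L^1(\real)~.
\end{equation}

\noindent{\bf Proof of Theorem~\ref{main}:}

\smallskip\noindent{\bf Finiteness of the set of fronts.} We apply
Proposition~\ref{phase} with $\Phi=S$ and $\eta=0$. A front within $r_1$ of $h$
has an orbit which stays at a constant distance from the closed set $\MM(h)$,
so that it belongs to $\MM(h)$. As $\FF_0$ is compact, $\FF$ is a finite union
of disjoint sets $\MM(h_1),\dots,\MM(h_q)$. Thus $\Sigma$ is finite and
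Theorem~\ref{chains} applies. In particular $q\ge1$. The sets $\MM(h_j)$ are at
positive distance from each other, because $\|h_i-\tau_ah_j\|$ is continuous in
$a$ and stays away from zero as $|a|\to\infty$. From now on, $r_1$, $\eta_2$
and $\nu$ are the smallest of the constants attached to $h_1,\dots,h_q$.

\smallskip\noindent{\bf Convergence at integer times.} By \eqref{absorb} and
Lemma~\ref{close}, $\Phi$ maps $\BB_R$ into itself if $\mu$ is small. The
solution is then global and bounded, and $u_k=u(\cdot,k)$ is an $\eta$-orbit,
where $\eta\to0$ as $\mu\to0$. By Theorem~\ref{chains}, we have
$\dist(u_k,\FF)\le\alpha$ for large $k$, where $\alpha\le r_1$ is as small as
we wish. If $u_k$ is within $\alpha$ of $\MM(h_j)$, then $u_{k+1}$ is within
$e^{K_0}\alpha+\eta$ of the same set. For small $\alpha$ and $\eta$, the index
$j$ is therefore eventually constant. Proposition~\ref{phase} now gives
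\eqref{conc} along integer times.

\smallskip\noindent{\bf The limit is a travelling wave.} We drop the index $j$.
For small $t>0$, the function $v=\Phi_t\tilde h$ is close to $\tilde h$ and
satisfies $\Phi v=v(\cdot-\tilde c)$. If $\mu$ is small, its orbit stays within
$r_1$ of $\MM(h)$. Hence $v=\tilde h(\cdot-x(t))$ by Proposition~\ref{phase},
and $x(t)$ is unique because $\tilde h$ is close to $h$. By the semiflow
property this relation extends to all $t\ge0$. The function $x(t)$ is additive
and continuous at $0$, with $x(1)=\tilde c$, so that $x(t)=\tilde ct$. As the
maps $\Phi_t$, $t\in[0,1]$, are uniformly Lipschitz, \eqref{conc} follows for
all times.

By \eqref{epsdef}, $S$ contracts the ball $\{\|u-u_*\|\le\delta\}$ with ratio
$e^{-\beta}$. For small $\mu$, $\Phi$ is thus a contraction of this ball. Its
fixed point $\tilde u_*$ is invariant under translations, hence constant. Any
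locally uniform limit $v$ of translates of $\tilde h$ at the corresponding end
of $\real$ lies in the ball, and $\Phi v=v(\cdot-\tilde c)$ by \eqref{tails}.
Then $\|v-\tilde u_*\|=\|\Phi v-\Phi\tilde u_*\|$, which forces $v=\tilde u_*$.
So $\tilde h$ has the stated limits, and these are equilibria of \eqref{pert}.

\smallskip\noindent{\bf Uniformity in $R$.} Assume that $\nabla^2V\ge-CI$ and
$u\cdot\nabla V(u)\ge a|u|^2-C$ for some $a>0$. Let $\mu\le1/2$ and
$\phi(x)=1/\cosh(\kappa(x-x_1))$, where $x_1\in\real$ is arbitrary. Since
$|\phi'|\le\kappa\phi$ and $|\phi''|\le\kappa^2\phi$, integration by parts and
Young's inequality give, for small $\kappa$,
\[
  \int_\real\phi\,w\cdot(-\gamma w_{xxxx}+Dw_{xx})\d x\,\le\,
  -\frac14\int_\real\phi|w_x|^2\d x+C\kappa^2\int_\real\phi|w|^2\d x~.
\]
We use this with $w=u$ and $w=u_x$, and we fix $\kappa$ small. For $t>0$, the
quantities $N_0=\int\phi|u|^2\d x$ and $N_1=\int\phi|u_x|^2\d x$ then satisfy
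\[
  N_0'\,\le\,-aN_0-\frac12N_1+C~,\qquad N_1'\,\le\,C_1N_1~,
\]
with positive constants depending only on $V$. Hence $Z=N_0+N_1/(4C_1)$
satisfies $Z'\le-\min(a,C_1)Z+C$, and it controls $|u(x_1,t)|^2$. Every
solution with data in $X$ is therefore global, and eventually enters a ball
$\BB_{R_*}$ which depends only on $V$.

Moreover, \eqref{lims} persists at all integer times. Indeed, if $v_0$ is the
pointwise projection of $u_0$ onto the ball of radius $\delta$ centered at $0$,
then $\|\Phi^kv_0\|\le\delta$, and $\Phi^ku_0-\Phi^kv_0$ tends to zero at
$+\infty$ by \eqref{tails}. The same argument works at $-\infty$. It thus
suffices to apply the result already proved with $R=R_*$, starting from a large
integer time. \QED

\begin{remark}\label{others}
Except in the last step, the linear part of \eqref{pert} was used only through
\eqref{kernel}. Assertions i) and ii) therefore hold for any family of
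convolution semigroups satisfying \eqref{kernel}, for instance for the
fractional diffusion $-(-\partial_x^2)^\theta$ with $\theta$ close to $1$.
\end{remark}

\section{A rotating front}\label{rotating}

This section is devoted to Theorem~\ref{example}. We identify $\real^5$ with
$\real\times\complex^2$ and write $u=(p,z)$. Let $F(0)=0$ and
$F'(p)=p(p-\frac14)(p-1)$. Then $F(1)=-1/24$, $F(\frac14)>0$, and $F\ge0$ on
$(-\infty,\frac13]$. Let $(c,h)$ be the front of $p_t=p_{xx}-F'(p)$ with
$h(0)=\frac14$. Its profile is a smooth decreasing diffeomorphism of $\real$
onto $(0,1)$. We shall attach to this front an oscillating mode in the variable
$z$, which exists only because the diffusion rates differ.

\begin{lemma}\label{mode}
Let $D_0={\rm diag}(1,2)$. There exist a smooth function
$Z:\real\to\complex^2\setminus\{0\}$, decaying exponentially at $\pm\infty$,
and a smooth Hermitian matrix $Q_0(y)$, equal to $I$ for $|y|\ge1$, such that
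\begin{equation}\label{Zeq}
  D_0Z''+cZ'-Q_0Z\,=\,iZ~.
\end{equation}
\end{lemma}

\proof For $j=1,2$, the equation $j\lambda^2+c\lambda=1+i\omega$ has no
imaginary root when $\omega$ is real. By continuity from $\omega=0$, its roots
for $\omega=1$ satisfy ${\rm Re}\,\lambda_j^+<0<{\rm Re}\,\lambda_j^-$. We
choose smooth real functions $r_j>0$ and $\varphi_j$ such that
\[
  r_j(y)=e^{y\,{\rm Re}\,\lambda_j^\pm}~,\qquad
  \varphi_j=r_j^2\,{\rm Im}\,\lambda_j^\pm~,\qquad\hbox{for }\pm y\ge1~,
\]
and we set $Z_j=r_je^{i\theta_j}$, where $\theta_j'=\varphi_j/r_j^2$. Then
$W=D_0Z''+cZ'-(1+i)Z$ vanishes for $|y|\ge1$, and so does
\[
  \rho\,:=\,{\rm Im}(Z^*W)\,=\,\sum_{j=1}^2
  \bigl(j\varphi_j'+c\varphi_j-r_j^2\bigr)~.
\]
Replacing $(\varphi_1,\varphi_2)$ by $(\varphi_1-2\rho/c,\varphi_2+\rho/c)$, we
obtain a new function $Z$ for which $Z^*W$ is real. The matrix
\[
  Q_0\,=\,I+\frac{WZ^*+ZW^*}{|Z|^2}-\frac{(Z^*W)\,ZZ^*}{|Z|^4}
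\]
is then Hermitian, and $Q_0Z=Z+W$, which is \eqref{Zeq}. \QED

\noindent{\bf The potential and the solution.} We use two small parameters,
choosing first $\sigma>0$ and then $\alpha>0$. Let $\zeta(y)=Z(y/\sigma)$, and
let $J_\sigma=h([-\sigma,\sigma])$, an interval of length $\OO(\sigma)$ around
$\frac14$. We define smooth functions $Q$ and $F_1$ on $\real$ by
\[
  Q(h(y))\,=\,\sigma^{-1}Q_0(y/\sigma)~,\qquad
  F_1'(h(y))\,=\,-\frac12\,\zeta(y)^*Q'(h(y))\zeta(y)~,\qquad F_1(0)=0~,
\]
with $Q=\sigma^{-1}I$ and $F_1'=0$ outside $J_\sigma$. Let $\chi$ be smooth and
nondecreasing, with $\chi=0$ on $[0,\max|Z|^2]$ and $\chi'(r)\to\infty$ as
$r\to\infty$. We set
\[
  V(p,z)\,=\,F(p)+\alpha^2F_1(p)+\frac12\,z^*Q(p)z
  +\alpha^2\chi(|z|^2/\alpha^2)~,
\]
and $D(p,z)=(p,\sigma D_0z)$. By \eqref{Zeq} and the definition of $F_1$,
\[
  u(x,t)\,=\,\bigl(h(x-ct)\,,\,\alpha e^{it/\sigma}\zeta(x-ct)\bigr)
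\]
solves $u_t=Du_{xx}-\nabla V(u)$. This solution connects $m=(1,0)$ to $0$, and
it is periodic in the frame of speed $c$. If it approached the translates of a
fixed profile, then by periodicity all the functions $u(\cdot,t)$ would be
translates of each other. This is false: the first component determines the
shift, and the second one rotates.

\medskip\noindent{\bf Assumptions A1--A3.} Below, $C$ does not depend on
$\sigma$ or $\alpha$, whereas $C_\sigma$ may depend on $\sigma$. Assumption A1
follows from
\[
  u\cdot\nabla V(u)\,\ge\,pF'(p)-C_\sigma
  +\bigl(2\chi'(|z|^2/\alpha^2)-C_\sigma\bigr)|z|^2~,
\]
and A2 is clear for small $\alpha$. Let now $u=(p,z)$ be any bounded solution
of $u''+bu'=\nabla V(u)$, with $b\ge0$. Since
\[
  (|z|^2)''+b(|z|^2)'\,\ge\,\bigl(4\chi'(|z|^2/\alpha^2)-C_\sigma\bigr)|z|^2~,
\]
the maximum principle gives $|z|\le C_\sigma\alpha$. It also gives
$0\le p\le1$, because $p''+bp'=F'(p)$ whenever $p\notin J_\sigma$. We recall
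that $\|v'\|\le C(\|v\|+\|v''+bv'\|)$ uniformly in $b\ge0$, as one sees by
integrating from a point of $[y-1,y]$ given by the mean value theorem. For
small $\alpha$ we thus have
\begin{equation}\label{apriori}
  |z|+|z'|\,\le\,C_\sigma\alpha~,\qquad|p'|\,\le\,C~,\qquad
  |V(u)-F(p)|\,\le\,C_\sigma\alpha^2~.
\end{equation}
In particular, a critical point of $V$ with $p\in J_\sigma$ has $V>0$. One with
$p\notin J_\sigma$ has $z=0$ and $p\in\{0,1\}$. This proves A3.

\medskip\noindent{\bf Assumption A4.} If $b=0$ and $u(-\infty)=m$, then
$\frac12|u'|^2=V(u)-V(m)$. By \eqref{apriori}, we have $p'^2\ge1/24$ wherever
$p\le\frac13$. Since $p$ is bounded, it never takes such values. Thus
$p''=F'(p)$ on $\real$, and $p\equiv1$ by the scalar case. Then $|z|^2$ is
convex, bounded, and tends to zero at $-\infty$, so that $z\equiv0$.

\medskip\noindent{\bf Assumption A5.} Let $(b,u)$ be a front. By
\eqref{hamilt} and \eqref{apriori}, we have
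$p'^2\ge2F(p)-C_\sigma\alpha^2\ge F(\frac14)$ when $p$ lies in a fixed
neighborhood of $\frac14$. Let $J\subset\real$ be an interval of length
$\sqrt\sigma$. If $p(J)$ meets $J_\sigma$, then $p(J)$ is contained in that
neighborhood, because $|p'|\le C$. Hence
$\{y\in J\,:\,p(y)\in J_\sigma\}$ has measure at most $C\sigma$, and
$\int_J|Q(p)-\sigma^{-1}I|\d y\le C$. On the other hand, every $w\in H^1$
satisfies
\[
  \sup_J|w|^2\,\le\,2\sqrt\sigma\int_J\bigl(|w'|^2+\sigma^{-1}|w|^2\bigr)\d y~.
\]
Summing over a partition of $\real$ into such intervals, we find for small
$\sigma$
\begin{equation}\label{positive}
  \int_\real\bigl(|w'|^2+w^*Q(p)w\bigr)\d y\,\ge\,
  \frac12\int_\real\bigl(|w'|^2+\sigma^{-1}|w|^2\bigr)\d y~.
\end{equation}
Consider now a bounded solution of $w''+bw'=Q(p)w+\varrho(y)w$, where
$\varrho\ge0$ is a bounded scalar function. It decays exponentially at both
ends, where $Q(p)=\sigma^{-1}I$. Multiplying by $w^*$, integrating, and taking
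the real part, we deduce from \eqref{positive} that $w=0$.

This applies first to $w=z$, so that the front is of the form $(p,0)$. The
linearization at $(p,0)$ is block diagonal. The $z$-block has no nonzero
bounded solution, by the same argument with $\varrho=0$. The bounded solutions
of the $p$-block are multiples of $p'$, by the scalar case. Thus A5 holds, and
Theorem~\ref{example} is proved. \QED

\end{document}
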